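\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{nota}[theorem]{Notation}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\roman*.}

\title[Koszul Gorenstein algebras from flag complexes]
{Koszul Gorenstein algebras from flag complexes:\\ a short proof via links}
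\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40; Secondary: 16S37, 13H10, 13D02.}
\keywords{Koszul algebra, Gorenstein ring, flag complex, Serre's conditions,
Nagata idealization, partially commutative monoid}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D'Al\`i and Venturello on the Gorenstein
$\F$-algebra $R_\Delta$ attached to a pure flag simplicial complex $\Delta$: the
$R_\Delta$-resolution of $\F$ is linear for $k$ steps exactly when $\Delta$ is
$(S_k)$, and $R_\Delta$ is Koszul exactly when $\Delta$ is Cohen--Macaulay.
After an Artinian reduction, the chain complex which governs the problem turns
out to be a direct sum of simplicial chain complexes of links of $\Delta$. As an
application, we obtain a closed formula for the Poincar\'e series of $R_\Delta$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

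\section{Introduction}

Many homological properties of rings built from a simplicial complex can be read
off the homology of its links, the model being Reisner's criterion for
Cohen--Macaulayness. D'Al\`i and Venturello \cite{DV} discovered a result of this
kind for the Koszul property, which concerns an infinite free resolution. The
purpose of this note is to derive their result from a direct computation in which
the links appear by themselves.

The rings in question are built as follows. Let $\F$ be a field, and let $\Delta$
be a pure $(d-1)$-dimensional complex on $n$ vertices with Stanley--Reisner ideal
$I_\Delta$. The algebra
\begin{equation}\label{eq:A}
A:=\F[x_1,\dots,x_n,y_1,\dots,y_n]\big/\big(I_\Delta+(x_1y_1,\dots,x_ny_n)\big)
\end{equation}
is Cohen--Macaulay, and the Nagata idealization of its shifted canonical module,
\begin{equation}\label{eq:R}
R_\Delta:=A\ltimes\omega_A(n-d-1),
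\end{equation}
is standard graded and Gorenstein. The main result of \cite{DV} consists of the
next two statements, which are Theorem 5.1 and Corollary 5.3 there.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
For a pure flag complex $\Delta$ and $k\geq1$, Serre's condition $(S_k)$ holds
for $\Delta$ over $\F$ if and only if the minimal $R_\Delta$-resolution of $\F$
is linear for $k$ steps.
\end{thmx}

\begin{thmx}[Corollary \ref{cor:main}]\label{thmB}
A pure flag complex $\Delta$ is Cohen--Macaulay over $\F$ if and only if
$R_\Delta$ is Koszul.
\end{thmx}

The only earlier proof we know of is the original one. It uses Gulliksen's
formula \cite{Gul} to pass from $R_\Delta$ to the $A$-module $\omega_A$, and then
proceeds in three stages. First, $A$ is recognized as the face ring of a Bier
ball, which identifies $\omega_A$ with the image of the Alexander dual ideal of
$\Delta$. Second, the Betti numbers of this ideal over $A$ and over a polynomial
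ring are compared, by an analysis of cycles in Fr\"oberg's resolution \cite{Fr}
(the Blue and Red Lemmas of \cite{DV}). Third, the theorems of Eagon--Reiner
\cite{ER} and Terai--Yanagawa \cite[Corollary 3.7]{Ya} convert linearity over the
polynomial ring into Serre's conditions.

Our proof needs none of these three stages. Setting $y_i=x_i$ turns $A$ into an
Artinian algebra $B$, and $\omega_A$ into the vector space dual of $B$, which has
a basis indexed by the faces of $\Delta$. Fr\"oberg's resolution over $B$ has a
basis indexed by words. Their tensor product thus has a basis of pairs (face,
word), and the differential cancels a letter which lies in the face and can be
moved to the front of the word. We sort the pairs by what is left when all such
letters have been cancelled. Each class spans the chain complex of a link
(Proposition \ref{prop:split}), and the two theorems follow by looking at degrees.

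We include the short proofs of the results of Fr\"oberg and Gulliksen in the form
we need. Beyond basic homological algebra, we then rely only on two textbook facts
about regular sequences, stated in Section \ref{sec:graded}. Since the computation
is exact, it also yields every Betti number of $\F$, whether or not $\Delta$ is
Cohen--Macaulay. Write $\tilde b_j$ for the dimension of the $j$-th reduced
homology over $\F$, and put $f_\Delta(z):=\sum_{F\in\Delta}z^{|F|}$.

\begin{thmx}[Theorem \ref{thm:series}]\label{thmC}
For a pure flag complex $\Delta$, the Poincar\'e series of $\F$ over $R_\Delta$ is
\[
\frac{(1+st)^n}{\displaystyle f_\Delta(-st)-\sum_{F\in\Delta}\sum_{j\geq-1}
\tilde b_j(\lk_\Delta F)\,s^{d+1-|F|}\,t^{j+2}\,(1-st)^{|F|}}.
\]
\end{thmx}

Several ingredients come from earlier work. The overall plan of combining the
results of Gulliksen and Fr\"oberg is that of \cite{DV}. The Artinian reduction
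also appears there, in Section 8, where the main theorem is transferred to the
algebras of Gondim and Zappal\`a \cite{GZ}; we travel in the opposite direction.
For these algebras as idealizations, see also \cite{HN}. Our words are those of
Cartier and Foata \cite{CF}, and the proof we give of Fr\"oberg's theorem is the
familiar homological form of their inversion argument (compare \cite{Ko}).
Finally, Proposition \ref{prop:split} has close relatives in other settings.
Jensen and Meier \cite{JM} expressed the cohomology of a right-angled Artin group
with group ring coefficients as a sum over links, recovering the theorem of Brady
and Meier \cite{BM} that such a group is a duality group precisely when its flag
complex is Cohen--Macaulay. Aramova, Avramov and Herzog
\cite[Proposition 4.3]{AAH} found a decomposition by links for exterior face
rings. Neither decomposition is used below. Our contribution is the splitting for
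the dual of $B$, and the observation that it is all one needs.

\section{Preliminaries}

\subsection{Graded algebras and Poincar\'e series}\label{sec:graded}
Let $C$ be a standard graded $\F$-algebra and $M$ a finitely generated graded
$C$-module. The \emph{Poincar\'e series} of $M$ is
\[
P_C^M:=\sum_{p,q}\dim_\F\Tor^C_p(M,\F)_q\;s^qt^p,
\]
and we abbreviate $P^\F_C$ to $P_C$. Call a monomial $s^qt^p$ \emph{nonlinear} if
$q\neq p$. The minimal $C$-resolution of $\F$ is \emph{linear for $k$ steps} if
its first $k$ differentials are matrices of linear forms; equivalently, if $P_C$
has no nonlinear monomial of $t$-degree at most $k$. If this holds for all $k$,
then $C$ is \emph{Koszul}.

We will use the following facts about a $C$-regular sequence
$\theta=\theta_1,\dots,\theta_r$ of linear forms.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $C$ is Cohen--Macaulay, then $\theta$ is $\omega_C$-regular and
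$\omega_C/\theta\omega_C\cong\omega_{C/\theta C}(-r)$. The canonical module of an
Artinian algebra is its graded $\F$-dual. See \cite[Sections 3.3 and 3.6]{BH}.
\item\label{F2} One has $P_C=(1+st)^rP_{C/\theta C}$. This is the graded form of
\cite[Proposition 3.3.5]{Av}.
\end{enumerate}

\subsection{Simplicial complexes}
Let $\Delta$ be a simplicial complex with vertex set $[n]=\{1,\dots,n\}$. Its
Stanley--Reisner ideal $I_\Delta$ is generated by the monomials
$\mathbf x^F=\prod_{i\in F}x_i$ with $F\notin\Delta$. The complex is \emph{flag}
if every set of vertices which are pairwise joined by edges is a face. The
\emph{link} of a face $F$ is
\[
\lk_\Delta F:=\{G: G\cap F=\varnothing,\ G\cup F\in\Delta\}.
\]
If $\Delta$ is pure of dimension $d-1$, then $\dim\lk_\Delta F=d-1-|F|$.

We write $G\cup i$ and $G\setminus i$ for $G\cup\{i\}$ and $G\setminus\{i\}$, and
set $\eps(i,G):=(-1)^{|\{g\in G\,:\,g<i\}|}$. The augmented chain and cochain
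complexes of a simplicial complex $\Sigma$ over $\F$ have the faces as a basis,
with $G$ in degree $|G|-1$, and their differentials are respectively
\[
G\mapsto\sum_{i\in G}\eps(i,G)\,(G\setminus i)
\qquad\text{and}\qquad
G\mapsto\sum_{i\notin G,\ G\cup i\in\Sigma}\eps(i,G)\,(G\cup i).
\]
Note that $\tilde b_{-1}(\{\varnothing\})=1$. We use the same definition of
Serre's conditions as \cite{DV}.

\begin{defi}\label{def:serre}
The complex $\Delta$ satisfies $(S_k)$ over $\F$ if $\tilde b_j(\lk_\Delta F)=0$
whenever $F\in\Delta$ and $j<\min\{k-1,\dim\lk_\Delta F\}$. It is
\emph{Cohen--Macaulay} over $\F$ if it satisfies $(S_d)$, where $d=\dim\Delta+1$;
equivalently, if it satisfies $(S_k)$ for all $k$.
\end{defi}

\subsection{Nagata idealization}
The \emph{idealization} $C\ltimes M$ is the ring structure on $C\oplus M$ in which
$C$ is a subring and $M$ is an ideal of square zero. It is standard graded when
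$M$ is generated in degree one. The next formula is due to Gulliksen
\cite[Theorem 2]{Gul}; we prove it by the standard argument for algebra retracts
(compare \cite{He}).

\begin{lem}\label{lem:gulliksen}
If $M$ is generated in degree one, then $P_{C\ltimes M}=P_C/(1-tP_C^M)$.
\end{lem}

\begin{proof}
Put $T=C\ltimes M$, and let $Q$ be the minimal $T$-free resolution of $C=T/M$. Let
$L$ be a finitely generated graded $C$-module with minimal $C$-free resolution
$E$. Using the inclusion $C\subseteq T$, form $E\otimes_CQ$. This is a minimal
complex of free $T$-modules, and it is quasi-isomorphic to $E\otimes_CC=E$ because
$E$ consists of free modules. It therefore resolves $L$ over $T$, and
$P_T^L=P_C^LP_T^C$. Taking $L=M$ gives
\[
P_T^C=1+tP_T^M=1+tP_C^MP_T^C,
\]
so that $P_T^C=1/(1-tP_C^M)$. Now take $L=\F$.
\end{proof}

\section{\texorpdfstring{From $R_\Delta$ to an Artinian algebra}
{From RDelta to an Artinian algebra}}

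\begin{nota}
In the remaining sections, $\Delta$ is a pure flag $(d-1)$-dimensional complex
with vertex set $[n]$, and:
\begin{itemize}
\item $A$ and $R_\Delta$ are as in \eqref{eq:A} and \eqref{eq:R};
\item $B:=\F[x_1,\dots,x_n]/(I_\Delta+(x_1^2,\dots,x_n^2))$, with $\F$-basis
$\{\mathbf x^F:F\in\Delta\}$;
\item $N:=\Hom_\F(B,\F)(-d-1)$, with dual basis $\{e_F:F\in\Delta\}$.
\end{itemize}
Thus $\deg e_F=d+1-|F|$, and $x_ie_F$ equals $e_{F\setminus i}$ if $i\in F$ and
zero otherwise. As $\Delta$ is pure, $N$ is generated in degree one.
\end{nota}

\begin{prop}\label{prop:reduction}
The linear forms $\theta_i=y_i-x_i$, $i\in[n]$, are a regular sequence on
$R_\Delta$ with quotient $B\ltimes N$. Consequently,
\begin{equation}\label{eq:reduction}
P_{R_\Delta}=\frac{(1+st)^n\,P_B}{1-tP_B^N}.
\end{equation}
\end{prop}

\begin{proof}
Since $A/\theta A=B$, the monomials $\mathbf x^F$ with $F\in\Delta$ generate $A$
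over a polynomial ring in $n$ variables acting as $\theta_1,\dots,\theta_n$. Each
nonzero monomial of $A$ is, for a unique $F\in\Delta$, the product of
$\mathbf x^F$ and an arbitrary monomial in the $n$ variables $x_i$ ($i\in F$) and
$y_i$ ($i\notin F$). Hence $A$ has Hilbert series $f_\Delta(z)/(1-z)^n$, which
forces these generators to be free. So $\theta$ is $A$-regular and $A$ is
Cohen--Macaulay. By \ref{F1}, $\theta$ is also regular on $\omega_A(n-d-1)$, with
quotient $\omega_B(-d-1)=N$. This proves the first claim, and \eqref{eq:reduction}
follows from \ref{F2} and Lemma \ref{lem:gulliksen}.
\end{proof}

\section{\texorpdfstring{How long does the resolution of $\F$ stay linear?}
{How long does the resolution of F stay linear?}}

Here is the main result. We prove it in Section \ref{sec:split}, after computing
the two series $P_B$ and $P_B^N$ which occur in \eqref{eq:reduction}.

\begin{theorem}\label{thm:main}
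For every $k\geq1$, the minimal $R_\Delta$-resolution of $\F$ is linear for $k$
steps if and only if $\Delta$ satisfies $(S_k)$ over $\F$.
\end{theorem}

Since $(S_d)$ implies $(S_k)$ for all $k$, we obtain at once:

\begin{coro}\label{cor:main}
The following are equivalent: $R_\Delta$ is Koszul; the minimal
$R_\Delta$-resolution of $\F$ is linear for $d$ steps; $\Delta$ is
Cohen--Macaulay over $\F$.
\end{coro}

\subsection{Words and the resolution of the residue field}
Let $W$ be the monoid generated by letters $X_1,\dots,X_n$, subject to
$X_iX_j=X_jX_i$ for every edge $\{i,j\}$ of $\Delta$. We call its elements
\emph{words}, and write $|w|$ for the length of $w$. For $G\in\Delta$ the product
$X^G:=\prod_{i\in G}X_i$ is well defined. The \emph{head} of a word is
\[
\head(w):=\{i\in[n]:w\in X_iW\}.
\]
Only the empty word $1$ has empty head. Flagness enters the proof through the
following lemma alone.

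\begin{lem}\label{lem:words}
Let $G\in\Delta$ and $u,w\in W$.
\begin{enumerate}
\item The set $\head(w)$ is a face of $\Delta$.
\item A vertex $i\notin G$ lies in $\head(X^Gu)$ if and only if
$G\cup i\in\Delta$ and $i\in\head(u)$.
\item One has $G\subseteq\head(w)$ if and only if $w=X^Gv$ for some $v\in W$, and
then $v$ is unique.
\end{enumerate}
\end{lem}

\begin{proof}
Spell $w$ as a string of letters. Then $i\in\head(w)$ if and only if $X_i$ occurs
and its first occurrence is preceded only by letters $X_j$ with $\{i,j\}$ an edge.
Indeed, this condition allows us to move $X_i$ to the front; conversely, it holds
for strings starting with $X_i$ and is preserved by the permitted swaps. Parts i
and ii follow from this criterion and flagness.

In part iii the ``if'' direction is clear, and the converse follows from part ii by
induction on $|G|$. For uniqueness, note that deleting the first $X_i$ from two
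strings which differ by a permitted swap leaves strings which are equal or differ
by a permitted swap. So letters can be cancelled on the left.
\end{proof}

For $i\in\head(w)$, let $X_i^{-1}w$ be the word $v$ with $w=X_iv$. For any vertex
$i$, let $\eps(i,w)$ be $-1$ raised to the number of letters of $w$ of index less
than $i$, counted with multiplicity, and put $\eps(G,w):=\prod_{i\in G}\eps(i,w)$.
All signs below are handled by the identity
\begin{equation}\label{eq:sign}
\eps(i,X^Gu)=\eps(i,G)\,\eps(i,u).
\end{equation}

\begin{defi}
Let $\K$ be the free $B$-module with basis $\{[w]:w\in W\}$, where $[w]$ has both
homological and internal degree $|w|$, equipped with the $B$-linear map
\[
\partial[w]:=\sum_{i\in\head(w)}\eps(i,w)\,x_i\,[X_i^{-1}w].
\]
\end{defi}

\begin{prop}[Fr\"oberg \cite{Fr}]\label{prop:froberg}
The pair $(\K,\partial)$ is the minimal free resolution of $\F$ over $B$. In
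particular, $P_B=\sum_{w\in W}(st)^{|w|}$.
\end{prop}

\begin{proof}
We sort the $\F$-basis elements $\mathbf x^G[u]$ of $\K$ by the word $w=X^Gu$. Fix
$w$. By Lemma \ref{lem:words}.i and iii, its class has one element for each subset
$G$ of $\head(w)$; rescale it to $c_G:=\eps(G,w)\,\mathbf x^G[u]$. The nonzero
terms of $\partial c_G$ come from the $i\in\head(u)$ with $i\notin G$ and
$G\cup i\in\Delta$. By Lemma \ref{lem:words}.ii, these are the elements of
$\head(w)\setminus G$. Using \eqref{eq:sign}, we get
\[
\partial c_G=\sum_{i\in\head(w)\setminus G}\eps(i,G)\,c_{G\cup i}.
\]
Up to indexing, $\K$ is thus the direct sum over $w\in W$ of the augmented cochain
complexes of the full simplices on the sets $\head(w)$. In particular
$\partial^2=0$. Every summand is exact except the one for $w=1$, which is $\F$ in
degree zero. Minimality is clear.
\end{proof}

\subsection{Splitting along links}\label{sec:split}
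We now know that $\Tor^B(N,\F)$ is the homology of $N\otimes_B\K$. The next
proposition is the heart of the proof.

\begin{prop}\label{prop:split}
The complex of vector spaces $N\otimes_B\K$ is a direct sum of shifted augmented
chain complexes of links, with one copy of that of $\lk_\Delta F$ for each pair
$(F,u)\in\Delta\times W$ such that $F\cap\head(u)=\varnothing$. More precisely,
\begin{equation}\label{eq:PN}
P_B^N=\sum_{\substack{(F,u)\in\Delta\times W\\ F\cap\head(u)=\varnothing}}\
\sum_{j\geq-1}\tilde b_j(\lk_\Delta F)\;s^{d+1-|F|}\,t^{j+1}\,(st)^{|u|}.
\end{equation}
\end{prop}

\begin{proof}
The elements $e_H\otimes[w]$, with $H\in\Delta$ and $w\in W$, form a basis, and
\[
\partial(e_H\otimes[w])=\sum_{i\in H\cap\head(w)}
\eps(i,w)\;e_{H\setminus i}\otimes[X_i^{-1}w].
\]
For $F\in\Delta$, $G\in\lk_\Delta F$ and $u\in W$, Lemma \ref{lem:words}.ii gives
\begin{equation}\label{eq:key}
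(F\cup G)\cap\head(X^Gu)=G\sqcup(F\cap\head(u)).
\end{equation}
It follows that every pair $(H,w)$ can be written in exactly one way as
\[
(F\cup G,\ X^Gu)\qquad\text{with }F\in\Delta,\quad G\in\lk_\Delta F,\quad
F\cap\head(u)=\varnothing.
\]
Indeed, \eqref{eq:key} forces $G=H\cap\head(w)$. This determines $F=H\setminus G$
and, by Lemma \ref{lem:words}.iii, the word $u$; and for these choices
\eqref{eq:key} shows that $F\cap\head(u)=\varnothing$.

Fix $(F,u)$ with $F\cap\head(u)=\varnothing$, and for $G\in\lk_\Delta F$ put
$c_G:=\eps(G,u)\,e_{F\cup G}\otimes[X^Gu]$. By \eqref{eq:key} and \eqref{eq:sign},
\[
\partial c_G=\sum_{i\in G}\eps(i,G)\,c_{G\setminus i}.
\]
So the $c_G$ span a copy of the augmented chain complex of $\lk_\Delta F$, and
$N\otimes_B\K$ is the direct sum of these copies. Finally, $c_G$ has homological
degree $|G|+|u|$ and internal degree $d+1-|F|+|u|$, which gives \eqref{eq:PN}.
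\end{proof}

\begin{exam}
Let $\Delta$ consist of the disjoint edges $12$ and $34$. The summand for
$(F,u)=(\varnothing,1)$ is the chain complex of $\Delta$ itself. Its homology is
spanned by the class of $e_1\otimes[X_1]-e_3\otimes[X_3]$, which accounts for the
nonlinear syzygy $x_1x_2e_{12}=x_3x_4e_{34}$ of $N$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be the least $j$ such that some face $F$ has
$\tilde b_j(\lk_\Delta F)\neq0$ and $j<\dim\lk_\Delta F$, with $\rho=\infty$ if
there is none. By definition, $\Delta$ is $(S_k)$ if and only if $\rho\geq k-1$.

By \eqref{eq:PN}, the monomials of $tP_B^N$ are the products
$s^{d+1-|F|}t^{j+2}(st)^{|u|}$ with $\tilde b_j(\lk_\Delta F)\neq0$ and
$F\cap\head(u)=\varnothing$. Such a monomial is nonlinear exactly when $j$ differs
from $d-1-|F|=\dim\lk_\Delta F$, and is thus smaller. Since $u=1$ is always
allowed, the least $t$-degree of a nonlinear monomial of $tP_B^N$ is $\rho+2$.

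Now expand \eqref{eq:reduction} as
\[
P_{R_\Delta}=(1+st)^nP_B\cdot\sum_{m\geq0}(tP_B^N)^m.
\]
By Proposition \ref{prop:froberg}, $(1+st)^nP_B$ is a series in $st$ with constant
term $1$, and all coefficients in sight are nonnegative. Hence every monomial of
$tP_B^N$ occurs in $P_{R_\Delta}$, and every nonlinear monomial of $P_{R_\Delta}$
is a multiple of a nonlinear monomial of $tP_B^N$. The least $t$-degree of a
nonlinear monomial of $P_{R_\Delta}$ is therefore $\rho+2$ as well. So the
resolution is linear for $k$ steps if and only if $k<\rho+2$, that is,
$\rho\geq k-1$.
\end{proof}

\subsection{An application: the whole Poincar\'e series}
Counting the words in \eqref{eq:PN} determines $P_{R_\Delta}$ completely.

\begin{theorem}\label{thm:series}
One has $P_{R_\Delta}=(1+st)^n/(f_\Delta(-st)-D)$, where
\[
D:=\sum_{F\in\Delta}\sum_{j\geq-1}
\tilde b_j(\lk_\Delta F)\,s^{d+1-|F|}\,t^{j+2}\,(1-st)^{|F|}.
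\]
\end{theorem}

\begin{proof}
Give the word $w$ the weight $(st)^{|w|}$, so that $W$ has total weight $P_B$. By
Lemma \ref{lem:words}, the words whose head contains a set $G$ have total weight
$(st)^{|G|}P_B$ if $G\in\Delta$, and zero otherwise. By inclusion--exclusion, the
words whose head avoids a face $F$ have total weight $(1-st)^{|F|}P_B$. Hence
\eqref{eq:PN} reads $tP_B^N=DP_B$. In the same way, counting the words with empty
head gives the identity $f_\Delta(-st)P_B=1$ of Cartier and Foata. It remains to
substitute in \eqref{eq:reduction}.
\end{proof}

\begin{exam}
Let $\Delta$ be the flag triangulation of $\mathbb{RP}^2$ considered in
\cite[Example 5.16]{DV}, for which $f_\Delta(z)=1+11z+30z^2+20z^3$. The link of
each nonempty face is a sphere. Moreover
$\tilde b_1(\Delta)=\tilde b_2(\Delta)=\delta$, where $\delta=1$ in characteristic
two and $\delta=0$ otherwise. With $z=st$, Theorem \ref{thm:series} gives
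\begin{align*}
P_{R_\Delta}
&=\frac{(1+z)^{11}}{1-31z+60z^2-31z^3+z^4-\delta s^4(t^3+t^4)}\\
&=1+42z+1297z^2+37883z^3+\delta s^4t^3+O(t^4).
\end{align*}
These are the Betti numbers which were found in \cite{DV} with Macaulay2,
including the single nonlinear syzygy in characteristic two.
\end{exam}

\end{document}
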